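\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wed}{{\wedge}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\title[The Cheeger--M\"uller theorem for flat superconnections]{A short proof of the Cheeger--M\"uller theorem\\ for flat superconnections}
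\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mickler recently proved that the Ray--Singer metric of a flat superconnection on a closed oriented odd-dimensional manifold equals the Reidemeister norm of Arias Abad and Sch\"atz. We give a simpler proof. One linear change of variables grades the complex so that the adiabatic rescaling of the superconnection is polynomial, even when its degree-zero component is non-zero. The reduction to fibrewise cohomology then follows by comparing two powers of the parameter. The proof uses neither homological perturbation theory nor duality for spectral sequences, and it needs the classical Cheeger--M\"uller theorem only for unimodular flat bundles.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a closed oriented manifold whose dimension $n$ is odd, $E=E^0\oplus E^1$ is a $\ZZ_2$-graded real vector bundle on $M$, and
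\[
\A=\A_{[0]}+\A_{[1]}+\A_{[2]}+\cdots,\qquad \A^2=0,
\]
is a flat superconnection on $E$ \cite{Q}, decomposed by form degree. The line $\det H(M,E,\A)$ carries two norms. The analytic one is the Ray--Singer metric of Mathai and Wu \cite{MW2}. The combinatorial one is the Reidemeister norm $\tau_R$ of Arias Abad and Sch\"atz \cite{AS}, who conjectured that the two agree, as they do for ordinary flat bundles \cite{Ch,Mu78,Mu93,BZ,Fa}. Mickler \cite{Mi26} proved the conjecture. This note gives a simpler proof of his theorem, in the same generality.

\begin{thmA}[Mickler]
For every smooth triangulation $K$ of $M$ with totally ordered vertices, the Reidemeister norm $\tau_R$, transported to $\det H(M,E,\A)$ by the de Rham isomorphism of \cite[Cor.~2.14]{AS}, is the Ray--Singer metric of $(E,\A)$.
\end{thmA}

The substance of the theorem is analytic. By flatness, $\partial=\A_{[0]}$ has square zero and is parallel for the connection $\A_{[1]}$. So $\im\partial\subset\ker\partial$ are subbundles preserved by $\A_{[1]}$, and their quotient $H_\partial$ inherits a connection $\nabla^H$, which is flat because $\A_{[1]}^2=-[\partial,\A_{[2]}]$. The spectral sequence $(\cE_r,d_r)$ of the filtration $F^p=\Omega^{\ge p}(M,E)$ has $(\cE_1,d_1)=(\Omega(M,H_\partial),\nabla^H)$. Its pages from the second onwards determine an isomorphism
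\[
\kappa\colon\det H(M,H_\partial,\nabla^H)\longrightarrow\det H(M,E,\A).
\]

\begin{thmB}[Mickler]
The map $\kappa$ carries the Ray--Singer metric of $\nabla^H$ to that of $\A$.
\end{thmB}

\subsection*{Strategy of the proof of Theorem~A}
The triangulation singles out an element $\omega_E$ of $\det H(M,E)\otimes\det H(M,E^*)$, and $\tau_R$ is defined by
\begin{equation}\label{eq:tauR}
\ell\otimes\cD\ell=\pm\,\tau_R(\ell)^2\,\omega_E,
\end{equation}
where $\cD$ is Poincar\'e duality. We take Ray--Singer norms of both sides. The Hodge star shows that $\cD$ is an isometry. Theorem~B shows that $\omega_E$ has the same norm as $\omega_{H_\partial}$, and this norm is one by M\"uller's theorem \cite{Mu93} for the unimodular bundle $H_\partial\oplus H_\partial^*$. In this way Poincar\'e duality never has to be followed through the spectral sequence.

\subsection*{Proof of Theorem~B}
We deform $\A$ through the family $D_t=t^{-1}t^N\A\,t^{-N}$, where $N$ is a grading operator. If $N$ is the form degree, then $D_t$ contains the singular term $t^{-1}\partial$. Our main observation is that a different $N$ removes the singularity. Choose a complement $\cH$ of $\im\partial$ in $\ker\partial$, a complement $W$ of $\ker\partial$ in $E$, and a metric connection $\nabla$ on $W$. Every $E$-valued form can be written uniquely as
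\[
h+x+(\A-\nabla)y,\qquad h\in\Omega(M,\cH),\quad x,y\in\Omega(M,W).
\]
Let $N$ be the form degree on $h$ and $x$, and the form degree \emph{plus one} on $y$. Then $D_t$ is a polynomial in $t$, and $D_0$ is the direct sum of $\nabla^H$ and an explicit acyclic complex with trivial torsion (\S\ref{sec:weight}).

Now rescale, by the same operator $t^N$, the finitely many forms that enter the definition of $\kappa$. Their projections give a basis of the small eigenspace of the Laplacian of $D_t$. Computing in this basis, we find that $\|\kappa\ell\|$ is a power of $t$ times a function that tends to $\|\ell\|$ as $t\to0$ (\S\ref{sec:limit}). The exponent must therefore be zero, and Theorem~B follows. The vanishing of the exponent is itself a formula for the derived Euler characteristic $\chi'(\A)$ of \S\ref{ssec:RS}.

\begin{thmC}[Mickler]
We have
\[
\chi'(\A)=\sum_{k,j}(-1)^{k+j}\,k\dim H^k(M,H^j_\partial)+\sum_{r\ge2}\bigl(\rk d_r|_{\cE_r^{\mathrm{even}}}-\rk d_r|_{\cE_r^{\mathrm{odd}}}\bigr).
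\]
\end{thmC}

\subsection*{Relation to earlier work}
The only earlier proof of Theorems~A--C that we know is the one in \cite{Mi26}. It splits $\A$ into a harmonic and a contractible summand by the homological perturbation lemma, and normalizes the contractible summand by induction on the form degree. A second use of the perturbation lemma produces a finite model of the harmonic summand, which is compared with the small eigenspace. Here the splitting and the normalization are replaced by the change of variables above, and no finite model is needed. To deduce Theorem~A, \cite{Mi26} uses the compatibility of duality with the spectral sequence, the reduction theorem \cite[Cor.~3.12]{AS}, and the theorem of Bismut--Zhang and Farber for arbitrary flat bundles. We use none of these three.

Several ingredients are borrowed. The plan of playing a scaling law against continuity at $t=0$ is Mickler's. He applied it to the twisted de Rham complex of \cite{MW1} in \cite{Mi15}, building on Farber \cite{Fa95} and Forman \cite{Fo}, and to all superconnections with $\partial=0$ in \cite{Mi26}. The acyclic summand of $D_0$ is, up to signs, the double of \cite[Ex.~3.8]{AC}, and the idea of cancelling its torsion with the Hodge star also comes from \cite{Mi26}. The subcomplex $\Omega(M,W)+\A\,\Omega(M,W)$ is the analogue of the acyclic subcomplex in Rumin's construction \cite{Ru}. The filtration defined by $N$ is $F^p+\A F^{p-1}$, a dual form of Deligne's d\'ecalage \cite{De}. The passage through $E\oplus E^*$ in \S\ref{sec:RT} is modelled on Farber's treatment of flat bundles \cite{Fa}.

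\section{Preliminaries}\label{sec:prelim}

Spaces and complexes are real and $\ZZ_2$-graded, and all metrics make the even and odd parts orthogonal. Bases consist of vectors of pure parity, and $\eps(u)$ is $1$ for even $u$ and $-1$ for odd $u$. Since only norms matter, we follow \cite{AS} in taking elements and maps of determinant lines up to sign.

\subsection{Determinant lines}
A basis $e$ of $V$ gives a generator $\wed e$ of $\det V=\det V^0\otimes(\det V^1)^{-1}$. Multiplying a member $u$ of $e$ by $c$ multiplies $\wed e$ by $c^{\eps(u)}$. Call a basis of a finite-dimensional complex $(C,\delta)$ \emph{standard} if it consists of three lists $(b,\delta b,z)$ with $\delta z=0$. The classes $[z]$ then form a basis of $H(C)$. The Knudsen--Mumford isomorphism \cite{KM} is
\[
\det C\longrightarrow\det H(C),\qquad \wed(b,\delta b,z)\longmapsto\wed[z],
\]
and it is the same for all standard bases. If $C$ has a metric and $H(C)$ is given the metric of harmonic representatives, then
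\begin{equation}\label{eq:finite}
|\wed(b,\delta b,z)|=|\wed[z]|\,\prod_i\lambda_i^{-\eps_i/2},
\end{equation}
where $\lambda_i$ are the non-zero eigenvalues of $\delta^*\delta$ and $\eps_i=\pm1$ are the parities of the eigenvectors. Indeed, it suffices to check this for one standard basis, and we may take $z$ orthonormal and harmonic, and $b$ to consist of orthonormal eigenvectors.

Next let $(C,\delta)$ be any complex with a finite decreasing filtration by subcomplexes $F^p$. Recall that $\cE_r^p$ is a quotient of $Z_r^p=\{u\in F^p:\delta u\in F^{p+r}\}$, that $d_r$ is induced by $\delta$, and that $\cE_r=\gr H(C)$ for large $r$. If $\cE_q$ is finite-dimensional, the Knudsen--Mumford isomorphisms of the pages give
\[
\kappa_q\colon\det\cE_q\to\det\cE_{q+1}\to\dots\to\det\gr H(C)=\det H(C).
\]
The map $\kappa$ of Theorem~B is $\kappa_2$. The next lemma merely unwinds this definition (compare \cite[\S2.1]{Mi26}).

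\begin{lemma}\label{lem:list}
There are a finite list $e=(b,\delta b,z)$ in $C$ with $\delta z=0$, and for each member $u$ an integer $p(u)$ with $u\in Z_q^{p(u)}$, such that the classes $[u]\in\cE_q^{p(u)}$ form a basis $[e]$ of $\cE_q$ and
\[
\kappa_q(\wed[e])=\wed[z]\in\det H(C).
\]
\end{lemma}

\begin{proof}
Let $z$ consist of cocycles in $F^p$ representing a basis of $\gr^pH(C)$, for all $p$. For $r\ge q$, let $b_r$ consist of elements of $Z_r^p$ representing a basis of a complement of $\ker d_r$ in $\cE_r^p$, for all $p$. In both cases put $p(u)=p$, and for $u\in b_r$ put $p(\delta u)=p(u)+r$. By downward induction on $r$, the lists $b_s,\delta b_s$ with $s\ge r$, together with $z$, represent a standard basis of $(\cE_r,d_r)$. The Knudsen--Mumford isomorphism of $\cE_r$ deletes $b_r$ and $\delta b_r$ from it. Take $b=(b_q,b_{q+1},\dots)$.
\end{proof}

If $C$ is finite-dimensional and $q=0$, then $e$ is a standard basis of $C$ itself. We recover the fact \cite[Thm.~1.3]{Fd} that, under $\det C=\det\cE_0$,
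\begin{equation}\label{eq:freed}
\kappa_0\text{ is the Knudsen--Mumford isomorphism of }C.
\end{equation}

\subsection{The Ray--Singer metric}\label{ssec:RS}
Let $D$ be an odd first-order differential operator on a graded bundle over $M$, with $D^2=0$. Choose metrics on $M$ and on the bundle, and suppose that $D+D^*$ is elliptic. Put
\[
\zeta_D(s)=\sum_i\eps_i\lambda_i^{-s},
\]
summed over the non-zero eigenvalues of $D^*D$ as in \eqref{eq:finite}. This function continues meromorphically and is regular at $s=0$ \cite[Prop.~2.1]{MW2}. The Ray--Singer metric on $\det H(D)$ and the derived Euler characteristic are
\[
\|\cdot\|_{\RS(D)}=e^{\zeta_D'(0)/2}\,|\cdot|_{L^2},\qquad \chi'(D)=\zeta_D(0),
\]
where $|\cdot|_{L^2}$ comes from harmonic representatives. To compare zeta functions we will use the elementary fact that, for linear maps $X,Y$ and $\lambda\ne0$, the map $Y$ is an isomorphism from $\ker(XY-\lambda)$ to $\ker(YX-\lambda)$.

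\subsection{Metric independence}
Mathai and Wu proved the following for every such $D$.

\begin{theorem}[{\cite[Thm.~4.1]{MW2}}]\label{thm:MW}
On a closed oriented manifold of odd dimension, $\|\cdot\|_{\RS(D)}$ depends neither on the Riemannian metric nor on the metric of the graded bundle on which $D$ acts.
\end{theorem}

For $D=\A$ that bundle is $\Lambda T^*M\otimes E$. If $g$ is an even bundle automorphism and $c>0$, then
\begin{equation}\label{eq:scale}
\|g_*\ell\|_{\RS(c\,gDg^{-1})}=\|\ell\|_{\RS(cD)}=c^{-\chi'(D)}\,\|\ell\|_{\RS(D)}.
\end{equation}
The first equality is Theorem~\ref{thm:MW}, applied to the metric pulled back by $g$. The second holds because $\zeta_{cD}(s)=c^{-2s}\zeta_D(s)$.

\section{The weight grading}\label{sec:weight}

Choose graded subbundles $\cH$ and $W$ with $\ker\partial=\cH\oplus\im\partial$ and $E=\ker\partial\oplus W$. Thus $\partial$ maps $W$ isomorphically onto $\im\partial$, and we identify $\cH$ with $H_\partial$. Fix metrics on $M$, $\cH$ and $W$, and a metric connection $\nabla$ on $W$ that respects the grading. For $h\in\Omega(M,\cH)$ and $x,y\in\Omega(M,W)$ write
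\begin{equation}\label{eq:coords}
(h,x,y):=h+x+(\A-\nabla)y\ \in\ \Omega(M,E).
\end{equation}
This expression is $C^\infty(M)$-linear, since $\A$ and $\nabla$ obey the same Leibniz rule. It equals $h+x+\partial y$ up to terms that raise the form degree. It therefore defines a bundle isomorphism
\[
\Lambda T^*M\otimes(\cH\oplus W\oplus W)\longrightarrow\Lambda T^*M\otimes E,
\]
and $(h,x,y)\in F^p$ exactly when $h,x,y\in F^p$. The parity of $(0,0,y)$ is opposite to that of $y$. As Theorem~\ref{thm:MW} allows, we use this isomorphism to transport the product metric to $\Lambda T^*M\otimes E$.

Say that $(h,x,y)$ has \emph{weight} $k$ if $h$ and $x$ are $k$-forms and $y$ is a $(k-1)$-form. Let $N$ be the bundle endomorphism that multiplies by the weight. Note that an element of $F^p$ has components only in weights at least $p$.

\begin{proposition}\label{prop:weight}
We have $\A=D_0+B$, where
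\[
D_0(h,x,y)=(\nabla^Hh,\nabla w,w),\qquad w=x-\nabla y,
\]
raises the weight by exactly one, and $B$ is a bundle endomorphism that raises it by at least two.
\end{proposition}

\begin{proof}
The claim about the weight of $D_0$ is read off from the formula. By \eqref{eq:coords}, $(0,x,y)=w+\A y$, so
\[
\A(0,x,y)=\A w=(0,\nabla w,w).
\]
Hence $B(h,x,y)=\A h-\nabla^Hh$, which is $C^\infty(M)$-linear. Let $h$ be a $k$-form. Then $\partial h=0$, and by the definition of $\nabla^H$ we have $\A_{[1]}h=\nabla^Hh+\partial y'$ for some $y'\in\Omega^{k+1}(M,W)$. Thus $\A h-\nabla^Hh\in(0,0,y')+F^{k+2}$, and $(0,0,y')$ has weight $k+2$.
\end{proof}

So $D_0$ is an orthogonal direct sum $\nabla^H\oplus D_W$, where $D_W$ acts on the pairs $(x,y)$.

\begin{lemma}\label{lem:cone}
The complex $D_W$ is acyclic and $\zeta_{D_W}=0$. Consequently $D_0$ and $\nabla^H$ have the same cohomology and the same Ray--Singer metric.
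\end{lemma}

\begin{proof}
We have $D_W=\iota\pi$ with $\pi(x,y)=x-\nabla y$ and $\iota w=(\nabla w,w)$. Here $\pi$ is surjective, $\iota$ is injective and $\ker\pi=\im\iota$, so $\ker D_W=\im D_W$. Put
\[
X=\pi\pi^*=1+\nabla\nabla^*,\qquad Y=\iota^*\iota=1+\nabla^*\nabla.
\]
As $\pi$, $X$ and $Y$ are even, the operators $D_W^*D_W=\pi^*Y\pi$, $XY$ and $YX$ have the same non-zero eigenvalues in each parity. The Hodge star on $\Omega(M,W)$ interchanges $X$ and $Y$ because $\nabla$ is metric, and it reverses parity because $n$ is odd. Hence the even and odd eigenvalues coincide, with multiplicities.
\end{proof}

\section{The limit $t\to0$}\label{sec:limit}

\subsection{Scaling}
Let $B_j$ be the part of $B$ that raises the weight by $j$. For $t>0$, Proposition~\ref{prop:weight} gives
\begin{equation}\label{eq:Dt}
D_t:=t^{-1}\,t^N\A\,t^{-N}=D_0+\sum_{j\ge2}t^{j-1}B_j.
\end{equation}
Let $e=(b,\A b,z)$ be the list of Lemma~\ref{lem:list} for $(\Omega(M,E),\A)$ with the form-degree filtration and $q=2$. For each member $u$ of $e$ put $u_t=t^{N-p(u)}u$. Directly from the definitions,
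\begin{equation}\label{eq:Dtu}
D_tu_t=0\quad(u\in z),\qquad D_tu_t=t^{\,p(\A u)-p(u)-1}(\A u)_t\quad(u\in b).
\end{equation}

\begin{lemma}\label{lem:lead}
Each $u_t$ is a polynomial in $t$, and $u_0$ is a $\nabla^H$-closed form in $\Omega(M,\cH)$ that represents $[u]\in\cE_2$.
\end{lemma}

\begin{proof}
Write $p=p(u)$ and $u=(h,x,y)$, and let $h_p,x_p,y_p$ be the components of form degree $p$. Since $u\in F^p$, the family $u_t$ is polynomial and $u_0=(h_p,x_p,0)$. The component of $u$ in $\Omega^p(M,E)$ is $h_p+x_p+\partial y_p$. Since $u\in Z_2^p$, this component is $\partial$-closed, which forces $x_p=0$, and its class $h_p\in\cE_1$ is a $d_1$-cocycle representing $[u]$.
\end{proof}

\subsection{Small eigenvalues}
We use the familiar spectral cut-off (see \cite{Fa95} and \cite[\S4.3]{Mi26}). For $t\ge0$ put $Q_t=D_t+D_t^*$ and $\Delta_t=Q_t^2$. Choose $\mu>0$ so that $Q_0$ has no non-zero eigenvalue in $[-2\mu,2\mu]$. Let $\Pi_t$ be the spectral projection of $\Delta_t$ for $[0,\mu^2]$, and let $\cK_t$ be its image. The projection is even and commutes with $D_t$ and $D_t^*$. It does not change the class of a cocycle, since it does not change the harmonic part. Let $\zeta_t$ be the part of $\zeta_{D_t}$ that comes from eigenvalues greater than $\mu^2$, and put $L_t=e^{\zeta_t'(0)/2}$. By \eqref{eq:finite}, every standard basis $(b',D_tb',z')$ of $(\cK_t,D_t)$ satisfies
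\begin{equation}\label{eq:cut}
\|\wed[z']\|_{\RS(D_t)}=L_t\,|\wed(b',D_tb',z')|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:cont}
As $t\to0$, we have $\Pi_t\to\Pi_0$ in operator norm and $L_t\to L_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Dt}, $Q_t-Q_0$ is a bounded operator of norm $O(t)$. The resolvents of $Q_t$ therefore converge in norm, uniformly on the circle $|\lambda|=\mu$, and so $\Pi_t\to\Pi_0$. For small $t$ the dimension of $\cK_t$ is constant, and the eigenvalues of $\Delta_t$ on $\cK_t$ are $O(t^2)$.

For $\operatorname{Re}s$ large,
\[
\Gamma(s+1)\zeta_t(s)=\int_0^\infty v^s\theta_t(v)\,dv,\qquad
\theta_t(v)=\Str\bigl(D_t^*D_te^{-v\Delta_t}(1-\Pi_t)\bigr).
\]
Omitting the factor $1-\Pi_t$ changes $\theta_t(v)$ by $O(t^2)$, uniformly in $v$. The operators $\Delta_t$ form a smooth family with principal symbol $|\xi|^2$. For such a family, and a smooth family $P_t$ of differential operators of order two, $\Tr(P_te^{-v\Delta_t})$ is continuous in $t$ and has an expansion $\sum_{j\ge0}c_j(t)v^{j-1-n/2}$ as $v\to0$, locally uniform in $t$ and with continuous coefficients \cite[Thms.~2.30, 2.48 and Lemma~2.49]{BGV}, \cite[Lemma~1.7.7]{Gi}. Hence, for small $t$ and with a constant $c$ independent of $t$,
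\begin{align*}
\theta_t(v)&=\sum_{0\le j<n/2}c_j(t)v^{j-1-n/2}+R_t(v),\qquad |R_t(v)|\le c\,v^{-1/2} &&(v\le1),\\
|\theta_t(v)|&\le e^{-\mu^2(v-1)}\Tr(D_t^*D_te^{-\Delta_t})\le c\,e^{-\mu^2v} &&(v\ge1),
\end{align*}
and $c_j(t)$, $R_t(v)$ and $\theta_t(v)$ are continuous at $t=0$. The continuation to the disc $|s|\le1/4$ is
\[
\Gamma(s+1)\zeta_t(s)=\sum_{0\le j<n/2}\frac{c_j(t)}{s+j-n/2}+\int_0^1v^sR_t(v)\,dv+\int_1^\infty v^s\theta_t(v)\,dv.
\]
By dominated convergence, $\zeta_t\to\zeta_0$ uniformly on this disc. Therefore $\zeta_t'(0)\to\zeta_0'(0)$.
\end{proof}

\subsection{Proof of Theorems~B and~C}
Put $\ell=\wed[e]\in\det\cE_2$, so that $\kappa\ell=\wed[z]$. By Lemmas~\ref{lem:cone} and~\ref{lem:lead}, the list $\Pi_0e_0$ is the basis of $\cK_0$ formed by the harmonic representatives of $[e]$. By Lemma~\ref{lem:cont}, $\Pi_te_t$ is then a basis of $\cK_t$ for small $t$, and
\[
f(t):=L_t\,|\wed\Pi_te_t|_{L^2}\ \longrightarrow\ \|\ell\|_{\RS(D_0)}=\|\ell\|_{\RS(\nabla^H)}\qquad(t\to0).
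\]
For small $t>0$ we compute $\|\wed[z_t]\|_{\RS(D_t)}$ in two ways. By \eqref{eq:Dtu}, the basis $\Pi_te_t$ becomes standard once each $\Pi_t(\A u)_t$, $u\in b$, is multiplied by $t^{p(\A u)-p(u)-1}$. So \eqref{eq:cut} gives
\[
\|\wed[z_t]\|_{\RS(D_t)}=t^\alpha f(t),\qquad \alpha=\sum_{u\in b}\eps(u)\bigl(1+p(u)-p(\A u)\bigr).
\]
On the other hand, \eqref{eq:scale} with $g=t^N$ and $c=t^{-1}$ gives
\[
\|\wed[z_t]\|_{\RS(D_t)}=t^{\chi'(\A)-\beta}\,\|\kappa\ell\|_{\RS(\A)},\qquad \beta=\sum_{u\in z}\eps(u)p(u).
\]
Thus $f(t)=t^{\chi'(\A)-\alpha-\beta}\|\kappa\ell\|_{\RS(\A)}$. Since $f$ has a finite non-zero limit, the exponent vanishes and $\|\kappa\ell\|_{\RS(\A)}=\|\ell\|_{\RS(\nabla^H)}$. This is Theorem~B. We have also shown that
\[
\chi'(\A)=\alpha+\beta=\sum_{u\in e}\eps(u)p(u)+\sum_{u\in b}\eps(u).
\]
By the construction of $e$ in Lemma~\ref{lem:list}, these are the two sums in Theorem~C. \qed

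\section{Reidemeister torsion: proof of Theorem~A}\label{sec:RT}

We first describe the objects in \eqref{eq:tauR}, following \cite[\S\S2.4, 3.1]{AS}. Integrating $\A$ over the simplices of $K$ \cite{AS2,BS} gives a finite-dimensional complex
\[
C(M^K,E)=\bigoplus_{\sigma\in K}E_\sigma,
\]
where $E_\sigma$ is the fibre at the first vertex of $\sigma$, with parity shifted by $\dim\sigma$. The differential preserves the filtration by $\dim\sigma$. Up to signs, $d_0$ is $\partial$ on each summand, and $(\cE_1,d_1)$ is the simplicial cochain complex of the flat bundle $H_\partial$ \cite[proof of Thm.~3.9]{AS}. The de Rham isomorphism is induced by a chain map $\int\colon\Omega(M,E)\to C(M^K,E)$. All of this applies equally to the dual superconnection $\A^\vee$ on $E^*$ \cite[Def.~2.6]{AS}, whose fibrewise cohomology is the flat bundle $H_\partial^*$.

Choose a basis of each $E_\sigma$. These form a basis $c$ of $C(M^K,E)$, and their duals form a basis $c^*$ of $C(M^K,E^*)$. The element $\wed c\otimes\wed c^*$ is independent of the choices. Its image under the Knudsen--Mumford and de Rham isomorphisms is
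\[
\omega_E\in\det H(M,E,\A)\otimes\det H(M,E^*,\A^\vee).
\]
The pairing $\langle u',u\rangle=\int_Mu'\wedge u$ of $E^*$-valued with $E$-valued forms is odd, and it is perfect on cohomology. The map $\cD\colon\det H(M,E,\A)\to\det H(M,E^*,\A^\vee)$ sends the generator given by a basis to the generator given by the dual basis for this pairing. With this notation, \eqref{eq:tauR} is the definition of $\tau_R$ in \cite[Def.~3.8]{AS}.

\begin{lemma}\label{lem:omega}
$(\kappa\otimes\kappa)\,\omega_{H_\partial}=\omega_E$.
\end{lemma}

\begin{proof}
The map $\int$ is filtered and induces on $\cE_2$ the classical de Rham isomorphism, up to a sign in each bidegree. This is how it is shown to be a quasi-isomorphism \cite[Rem.~2.12]{AS}, and we recall the reason (see also \cite[\S5]{Mi26}). In any trivialization over $\sigma$, write $\A=d+\sum_ja_j$ with $a_j$ a matrix of $j$-forms. By construction \cite[\S4]{AS2}, $(\int u)(\sigma)$ is, up to such signs, $\int_\sigma u$ plus iterated integrals of the words $a_{j_1}\cdots a_{j_m}u$ with $m\ge1$. A word contributes only if all $j_i\ge1$ \cite[Prop.~3.26]{AS2} and $\dim\sigma=\deg u+\sum_i(j_i-1)$. So $\int$ is filtered, and only $a_1$ enters on $\cE_0$. Take a frame that is adapted to $\im\partial\subset\ker\partial$ and induces a flat frame of $H_\partial$. Then $a_1$ maps $\ker\partial$ into $\im\partial$, so only $\int_\sigma u$ remains on $\cE_1$.

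It follows that $\int$ identifies the pages $\cE_r$ for $r\ge2$, and with them the two maps $\kappa_2$. We may therefore work with cochains. Take a standard basis $(b,\partial b,z)$ of each $(E_\sigma,\partial)$. Up to signs and order, its dual basis is standard for the transpose of $\partial$. So the Knudsen--Mumford isomorphism of $\cE_0$ sends $\wed c\otimes\wed c^*$ to the element given by the bases $[z]$ of the fibres of $H_\partial$ and their duals. That of $\cE_1$ sends this element to $\omega_{H_\partial}$. By \eqref{eq:freed}, the remaining pages send $\omega_{H_\partial}$ to $\omega_E$.
\end{proof}

\begin{lemma}\label{lem:dual}
$\cD$ preserves the Ray--Singer metrics.
\end{lemma}

\begin{proof}
Define the Hodge star $J\colon\Lambda T^*M\otimes E\to\Lambda T^*M\otimes E^*$ by $\langle Ju_1,u_2\rangle=(u_1,u_2)_{L^2}$. It is an odd bundle isomorphism, and by Theorem~\ref{thm:MW} we may give the target the metric that makes $J$ an isometry. Stokes' theorem gives $\A^\vee J=\pm J\A^*$, with a sign that depends only on the parity. So $J$ conjugates $\A\A^*$ to $(\A^\vee)^*\A^\vee$, and the even map $J\A$ identifies the eigenspaces of $\A^*\A$ and $(\A^\vee)^*\A^\vee$ for each non-zero eigenvalue. Hence $\zeta_{\A^\vee}=\zeta_\A$. Moreover, $J$ takes an orthonormal basis of harmonic forms to an orthonormal basis of harmonic forms, and the two bases are dual by the definition of $J$. Thus $\cD$ also preserves $|\cdot|_{L^2}$.
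\end{proof}

The last input is M\"uller's theorem, which we state in terms of determinant lines.

\begin{theorem}[\cite{Mu93}]\label{thm:Mu}
Let $G$ be an ungraded flat vector bundle on $M$ with a parallel norm on $\det G$. For each simplex $\sigma$ choose a basis $c_\sigma$ of $G_\sigma$ with $|\wed c_\sigma|=1$, and let $c$ be the resulting basis of $C(M^K,G)$. Then the image of $\wed c$ in $\det H(M,G)$ has Ray--Singer norm one.
\end{theorem}

\begin{proof}[Proof of Theorem~A]
For $j=0,1$ the determinant of $G=H_\partial^j\oplus(H_\partial^j)^*$ is canonically trivial as a flat bundle, and a basis of a fibre of $H^j_\partial$ together with its dual has volume one. Reversing parity inverts both the determinant line and its Ray--Singer metric. So Theorem~\ref{thm:Mu} gives $\|\omega_{H_\partial}\|_{\RS}=1$. By Lemma~\ref{lem:omega} and Theorem~B for $E$ and for $E^*$, we get $\|\omega_E\|_{\RS}=1$. Taking norms in \eqref{eq:tauR} and using Lemma~\ref{lem:dual}, we conclude that
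\[
\|\ell\|_{\RS}^2=\|\ell\otimes\cD\ell\|_{\RS}=\tau_R(\ell)^2
\]
for every $\ell\in\det H(M,E,\A)$.
\end{proof}

\end{document}
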